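# Uniqueness theorems for stationary black holes in metric–affine gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triplet ansatz sector of metric–affine gravity (MAG) is equivalent to an Einstein–Proca system. We prove that, if the effective Proca field is neither a tachyon nor a ghost, it vanishes outside every stationary black hole that is axisymmetric or non-rotating. Neither circularity of the space–time nor time-reversal invariance of the field is assumed. The horizon may have several components, any of which may be degenerate. The exterior may be asymptotically flat or bounded by a cosmological horizon. It follows that the only regular, asymptotically flat, axisymmetric black holes of this sector with connected horizon are the Kerr ones, or the Kerr–Newman ones in electrovacuum. Stationary solitons are excluded as well.

## I. Introduction

The metric of a rotating black hole was found by Kerr in 1963, almost fifty years after the static one. Its importance rests on the uniqueness theorems, according to which a regular electrovacuum black hole in equilibrium is determined by its mass, angular momentum and charges [1].

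Metric–affine gravity [2] adds torsion and nonmetricity to the geometry, and one may ask whether a black hole can support them. In the *triplet ansatz* sector these fields reduce to a single massive one-form [3,4]. Ayón-Beato, García, Macías and Quevedo [5] showed that this form vanishes outside a *static* black hole, refining an argument of Bekenstein [6]. They assumed that the field is purely electric or purely magnetic. Further static results are given in [7].

For rotating black holes, Bekenstein's argument [6] expands in powers of the angular momentum; see the account in [8]. Bhattacharya and Lahiri [9] gave a non-perturbative proof that also admits a cosmological constant. Both proofs assume *circularity*, that is, integrability of the planes orthogonal to the two Killing fields. Circularity is a theorem in electrovacuum [10], but its proof fails for a massive field. Recently Alexakis [11] obtained extension of symmetry and no-hair results for classes of matter fields without assuming axisymmetry, and he discusses the real Proca field. His setting requires non-degenerate bifurcate horizons and restricts the ergoregion.

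In this paper we prove a no-hair theorem for the Proca field that needs no circularity, no bifurcation surface and no condition on the ergoregion.

The proof has two new ingredients. The first is a divergence identity, valid on slices of constant mean curvature, which controls the non-circular parts of the metric and of the field together. It is modelled on the staticity theorem of Sudarsky and Wald [12] and on the vacuum reflection theorem of Schiffrin and Wald [13]. Those works use maximal slices ending on a bifurcation surface [14], which a degenerate horizon does not have (compare [15]). The second ingredient is a family of slices that end on the *future* horizon and whose boundary terms become negligible. We construct them with Bartnik's method of gradient estimates [16]. The last step of the proof is the argument of [9] in covariant form.

Section II recalls the equivalence theorem. Section III describes the configurations considered. Section IV contains the theorem and its proof, and Section V its consequences.

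## II. MAG and the equivalence theorem

We use the Lagrangian and the coupling constants of [5, Sec. II]. The Lagrangian contains a Hilbert–Einstein term, the parity-conserving terms quadratic in torsion and nonmetricity, and the square of the segmental curvature. We also allow a cosmological term.

The triplet ansatz retains only the Weyl covector $Q$, the shear covector $\Lambda$ and the torsion trace $T$, and sets

$$Q=k_0\phi,\qquad \Lambda=k_1\phi,\qquad T=k_2\phi. \tag{2.1}$$

By the equivalence theorem [3,4], the MAG equations then become the Einstein–Proca equations for $(g,\phi)$, with mass and coupling

$$m^2=\frac1{\kappa z_4}\Big(-4\beta_4+\frac{k_1}{2k_0}\beta_5+\frac{k_2}{k_0}\gamma_4\Big),\qquad \tilde\kappa=\frac{\kappa z_4k_0^2}{\rho a_0}. \tag{2.2}$$

We assume $m^2>0$ and $\tilde\kappa>0$, and absorb $\tilde\kappa/4\pi$ into $\phi$. The other symbols in (2.1) and (2.2) are not needed in the proof.

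It costs nothing to allow finitely many fields, so we study

$$R_{\mu\nu}=\lambda g_{\mu\nu}+\sum\Big(H_{\mu\alpha}H_\nu{}^\alpha-\tfrac12\langle H,H\rangle g_{\mu\nu}+m^2\phi_\mu\phi_\nu\Big), \tag{2.3}$$

$$\nabla_\mu H^{\mu\nu}=m^2\phi^\nu. \tag{2.4}$$

The sum runs over the fields, whose labels we suppress. The signature is $(-,+,+,+)$, and $\langle H,H'\rangle=\frac12H_{\mu\nu}H'^{\mu\nu}$. Each field is either a real Proca field, with its own $m^2>0$ and $H=d\phi$, or a Maxwell field, with $m=0$ and $dH=0$. Magnetic charges are allowed.

For a Proca field and any one-form $\alpha$, the current $J[\alpha]^\mu=H^{\mu\nu}\alpha_\nu$ satisfies

$$\operatorname{div}J[\alpha]=\langle H,d\alpha\rangle+m^2\phi\cdot\alpha. \tag{2.5}$$

## III. Stationary black hole configurations in MAG

The familiar triplet black holes, of Reissner–Nordström and Kerr–Newman type [4], require the constraint $m=0$. We now describe the class in which we look for solutions with $m^2>0$.

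Let $M=\mathbb R\times\Sigma$, where $\Sigma$ is a connected oriented three-manifold with compact, possibly empty, boundary. The horizon is $\mathcal H=\mathbb R\times\partial\Sigma$. The metric and the fields are smooth up to $\mathcal H$ and invariant under $k=\partial_t$. The function $t$ increases to the future, and its level sets are space-like, with future unit normal $n_0$. We make four assumptions.

**(H1)** One of the following holds.

- *Flat case:* $\lambda=0$, and $\Sigma$ is the union of a compact set and an end $\{|x|\ge R_0\}\subset\mathbb R^3$. In the end, $\partial^j(g_{\mu\nu}-\eta_{\mu\nu})=O(|x|^{-j-\delta})$ for $j\le2$, with $\delta>\frac12$.
- *Compact case:* $\lambda\ge0$, $\Sigma$ is compact and $\partial\Sigma\neq\emptyset$.

**(H2)** Any orbit of $k$ in the interior of $M$ can be joined to any other by a future-directed time-like curve.

**(H3)** $\mathcal H$ is null, and future-directed time-like vectors at $\mathcal H$ point out of $M$.

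**(H4)** One of the following holds.

- *Axisymmetric case:* a Killing field $\xi\not\equiv0$ with periodic flow and non-empty axis commutes with $k$ and preserves $t$ and the fields. In the flat case it is the rotation about the $x^3$-axis in the end. On each component of $\mathcal H$, some combination $l=k+\Omega\xi$ with constant $\Omega$ is normal to $\mathcal H$.
- *Non-rotating case:* $l=k$ is normal to $\mathcal H$, or $\mathcal H$ is empty, and all the fields are massive. We then put $\xi=0$.

In the flat case, $M$ is the domain of outer communications together with its future horizon, in the form given by the structure theorem of [17]. In the compact case, $M$ is the region between the future black hole and cosmological horizons, as in Kerr–de Sitter space–time. Nothing is assumed about the surface gravities or about the causal character of $k$ in the interior.

Two consequences of (2.3) will be used. First, in the flat case the energy density measured by $n_0$ is $O(|x|^{-2-\delta})$. It is a sum of squares, so

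$$|H|,\ |\phi|=O(|x|^{-1-\delta/2}). \tag{3.1}$$

Second, the Raychaudhuri equation on the Killing horizon gives

$$0=\mathrm{Ric}(l,l)=\sum\big(\iota_lH\cdot\iota_lH+m^2\phi(l)^2\big).$$

Each term is non-negative, since $\iota_lH$ is orthogonal to $l$. Hence $\iota_lH\propto l^\flat$, and for each Proca field we have on $\mathcal H$

$$\phi(l)=0,\qquad g(J[\alpha],l)=0\ \text{ whenever }\alpha(l)=0. \tag{3.2}$$

## IV. Uniqueness theorem for stationary black holes in metric–affine gravity

**Theorem.** *Let a solution of (2.3)–(2.4) satisfy (H1)–(H4). Then every Proca field vanishes identically.*

Below, *invariant* means invariant under $k$ and $\xi$. In the flat case, $\Sigma_R$ is $\Sigma$ with the region $|x|>R$ removed, and $R_0$ is so large that $k$ is uniformly time-like in the end. In the compact case, $\Sigma_R=\Sigma$ and $R$ is just a large parameter.

### A. The divergence identity

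Call an invariant function $f$ on $\Sigma_R$ *admissible* if $\tau=t-f$ has a past-directed time-like gradient. The slice $\{\tau=0\}$ then has future unit normal $n=-N\nabla\tau$, with $N>0$, and $\xi$ is tangent to it. Let $h$ be its metric, and let $D$, $\Delta$ and $|\cdot|$ refer to $h$. Its shift $\beta$ and extrinsic curvature $K$ satisfy

$$k=Nn+\beta,\qquad K_{ij}=g(\nabla_in,e_j)=-\frac1{2N}(\mathcal L_\beta h)_{ij}.$$

The measure $d\mu=N\,dv_h$ on $\Sigma_R$ does not depend on $f$.

Let $S$ be the boundary of the slice and $\nu$ its outward unit conormal. For an invariant vector field $V$, the Gauss theorem gives

$$\int_{\Sigma_R}\operatorname{div}V\,d\mu=\oint_S g(V,k^*)\,d\sigma,\qquad k^*=N\nu+g(k,\nu)n. \tag{4.1}$$

The vector $k^*$ depends only on $S$ and is normal to $\mathbb R\times\partial\Sigma_R$. On $\mathcal H$ it equals $\pm l$.

Away from the axis put $X=g(\xi,\xi)$ and $\theta=\xi^\flat/X$. A tensor on the slice is *horizontal* if its contractions with $\xi$ vanish. We write

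$$\begin{aligned}
\beta&=b+\omega\xi, & K&=P+s\otimes\theta+\theta\otimes s, & \Theta&=d\theta|_{\rm slice},\\
\phi&=\Psi\,d\tau+u\,\xi^\flat+a, & H|_{\rm slice}&=B+d\psi\wedge\theta, & H(\cdot,n)&=E+\varepsilon\theta.
\end{aligned} \tag{4.2}$$

Here $b,s,\Theta,B,E$ are horizontal, $P(\xi,v)=0$ for horizontal $v$, and $a(k)=a(\xi)=0$.

For a Proca field $\psi=\phi(\xi)=Xu$, so that $\iota_\xi H=-d\psi$. For a Maxwell field, $\psi$ is a local solution of this last equation. It is invariant, because $H(k,\xi)$ is constant and vanishes on the axis. We have

$$\varepsilon=-n(\psi)=b(\psi)/N,\qquad B=da+\psi\Theta\quad\text{(Proca fields)}. \tag{4.3}$$

A smooth invariant function that vanishes on the axis is $X$ times a smooth function. Therefore $\omega$, $u$, $b$ and $a$ are smooth across the axis. In the non-rotating case $\theta,\omega,s,\Theta,\psi,u,\varepsilon$ are zero, and all terms containing $X$ are omitted.

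**Lemma 1.** *Suppose that $\operatorname{tr}K$ is constant, and let $Y=\sum J[a]-N^{-1}K(b,\cdot)^\sharp$, where the sum is over the Proca fields. Then*

$$\operatorname{div}Y=\mathcal E:=|P|^2+\tfrac12X|\Theta|^2+\sum\Big(|B|^2+\frac{\varepsilon^2}{X}+m^2|a|^2\Big), \tag{4.4}$$

*where the last sum is over all fields.*

*Proof.* Put $I=NB-b\wedge E$. For horizontal orthonormal vectors $e_1,e_2$,

$${}^*H(k,\xi)=\pm\sqrt X\,I(e_1,e_2).$$

The same formula holds for any two-form, with its own $B$ and $E$. For a Maxwell field, ${}^*H(k,\xi)$ is constant and vanishes on the axis, so $I=0$.

Consider $Z=d\xi^\flat+2\sum\psi H$. We have

$$\nabla^\mu(d\xi^\flat)_{\mu\nu}=-2R_{\nu\rho}\xi^\rho,\qquad \nabla^\mu(\psi H_{\mu\nu})=-H_{\nu\alpha}\nabla^\alpha\psi+m^2\psi\phi_\nu.$$

By (2.3), $\nabla^\mu Z_{\mu\nu}$ is therefore proportional to $\xi_\nu$. Hence $d({}^*Z(k,\xi))=\pm\iota_k\iota_\xi\,d{}^*Z=0$. The function ${}^*Z(k,\xi)$ is globally defined, since Maxwell fields do not contribute to it. It vanishes on the axis, and so everywhere.

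The horizontal magnetic and electric parts of $d\xi^\flat$ are $X\Theta$ and $-2s$. Thus

$$\tfrac12NX\Theta+b\wedge s+\sum\psi I=0. \tag{4.5}$$

For Maxwell fields alone this is part of the usual circularity theorem. For Proca fields the last term survives.

Next we apply (2.5) with $\alpha=a$. Since $k$ and $\xi$ annihilate both $a$ and $da$, we have $a(n)=-a(b)/N$ and $da(v,n)=da(b,v)/N$. Using (4.3),

$$N\operatorname{div}J[a]=\langle I,B-\psi\Theta\rangle+m^2N|a|^2+m^2\phi(n)a(b). \tag{4.6}$$

For a Maxwell field the right-hand side is zero.

Finally, since $\operatorname{tr}K$ is constant, the Codazzi equation reads $D^iK_{ij}=\mathrm{Ric}(n,e_j)$. From (2.3) and (4.3),

$$\mathrm{Ric}(n,b)=\sum\Big(-\langle B,b\wedge E\rangle-\frac{N\varepsilon^2}{X}+m^2\phi(n)a(b)\Big).$$

Moreover,

$$\mathcal L_bh=-2NK-d\omega\otimes\xi^\flat-\xi^\flat\otimes d\omega,\qquad (\mathcal L_bh)(\xi,v)=X\Theta(b,v)$$

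for horizontal $v$. These give $K^{ij}D_ib_j=-N|P|^2+\langle\Theta,b\wedge s\rangle$, so

$$D^i(K_{ij}b^j)=-N|P|^2+\langle\Theta,b\wedge s\rangle+\mathrm{Ric}(n,b). \tag{4.7}$$

Sum (4.6) over the fields and subtract (4.7). The terms containing $\phi(n)$ cancel, leaving

$$N\operatorname{div}Y=N|P|^2+N\sum\Big(|B|^2+\frac{\varepsilon^2}X+m^2|a|^2\Big)-\Big\langle\Theta,\ b\wedge s+\sum\psi I\Big\rangle.$$

By (4.5), this is (4.4). ∎

### B. Slices ending on the future horizon

Fix an interior point $x_0\in\Sigma$, with $|x_0|=R_0$ in the flat case.

**Lemma 2.** *For every large $R$ there is a smooth admissible function $f_R$ on $\Sigma_R$ with the following properties.*

1. *The mean curvature is a constant $c_R$. In the flat case $c_R=0$, and in the compact case $0<c_R\le C$ with $C$ independent of $R$.*
2. *On $\partial\Sigma$, $f_R$ is constant and $N\le1/R$. In the flat case, $f_R=0$ on $|x|=R$.*
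3. *Along a sequence $R\to\infty$, the functions $f_R-f_R(x_0)$ converge smoothly on compact subsets of $\Sigma\setminus\partial\Sigma$ to an admissible function.*

*Proof.* The mean curvature of an admissible graph is

$$\mathcal M[f]=\operatorname{div}n=N(g^{\mu\nu}+n^\mu n^\nu)\nabla_\mu\nabla_\nu(f-t).$$

This is a quasilinear elliptic operator on $\Sigma_R$, and its coefficients depend on $df$ but not on $f$.

Let $r$ be the distance from $\partial\Sigma$ in $\{t=0\}$. On $\mathcal H$ we have $\nabla r=g^{tr}l$, and $g^{tr}>0$ by (H3). Fix a collar $\{r\le r_0\}$, not containing $x_0$, in which $g^{tr}$ is bounded below by a positive constant. There $g^{rr}=O(r)$. If $\partial\Sigma$ is empty, the statements about the collar are simply omitted.

*Step 1: heights.* If a future-directed time-like curve runs from $(t_1,x)$ to $(t_2,y)$ in $\mathbb R\times\Sigma_R$, then $f(y)-f(x)<t_2-t_1$. Excursions into the end can be replaced by curves on the time-like cylinder $|x|=R_0$. Thus (H2) and the openness of the chronology relation give

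$$|f-f(x_0)|\le C\quad\text{on each compact subset of }\Sigma\setminus\partial\Sigma. \tag{4.8}$$

The integral curves of $n_0$ cross the collar in bounded time and end on $\mathcal H$. So

$$\min_{\partial\Sigma}f-C\le f\le f(x_0)+C\quad\text{in the collar}. \tag{4.9}$$

These constants do not depend on $f$ or on $R$.

*Step 2: an inequality for the tilt.* This step follows the method of [16]. Fix an admissible $\hat f$. Let $\hat n$ be the future unit normal of the level sets of $\hat t=t-\hat f$, and put $\gamma=-g(\hat n,n)\ge1$. Constants in this step depend only on $\hat f$, on a compact part of $\Sigma$, and on the $C^1$ norm of $\mathcal M[f]$ there.

In a fixed frame, $n$ and unit tangent vectors of the slice have components $O(\gamma)$. Differentiating $\gamma$ and using the Codazzi equation gives

$$D_i\gamma=-K(e_i,\hat n^\parallel)+O(\gamma^2),\qquad \Delta\gamma=|K|^2\gamma+O(\gamma^2|K|+\gamma^3),$$

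where $|\hat n^\parallel|^2=\gamma^2-1$. Since $k$ is a Killing field,

$$\Delta N=\big(|K|^2+\mathrm{Ric}(n,n)+n(\mathcal M[f])\big)N. \tag{4.10}$$

The eigenvalues of $K$ are at most $\sqrt{2/3}\,|K|+C$ in modulus. Consequently

$$\Delta\ln\gamma\ge\tfrac14|K|^2-C\gamma^2,\qquad |D\ln\gamma|^2\le|K|^2+C\gamma^2,$$

$$\Delta\ln N\le|K|^2-|D\ln N|^2+C\gamma^2.$$

It follows that both $U=\ln\gamma$ and $U=8\ln\gamma-\ln N$ satisfy

$$\Delta U\ge\tfrac1{65}|DU|^2-C\gamma^2. \tag{4.11}$$

We also have $|D\hat t|^2\ge(\gamma^2-1)/C$ and $|\Delta\hat t|\le C\gamma^2$.

Let $p>0$. At an interior maximum of $U\pm p\hat t$, inequality (4.11) gives

$$\tfrac{p^2}{65}|D\hat t|^2\le C(1+p)\gamma^2.$$

At an interior maximum of $U+p\ln(\hat t-t_*)$, in a region where $0<\hat t-t_*\le d$, it gives

$$\big(\tfrac{p^2}{65}-p\big)|D\hat t|^2\le C(d^2+pd)\gamma^2.$$

In either case, for a large fixed $p$, $\gamma$ is close to $1$ at the maximum. Then $n$ is close to $\hat n$, so $N$ is bounded below. Hence **$U\le C$ at any such interior maximum.**

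Since $N\le C\gamma$, an upper bound for $8\ln\gamma-\ln N$ bounds both $\gamma$ and $1/N$. It therefore confines $d\tau=-n^\flat/N$ to a compact set of time-like covectors. The equation is then uniformly elliptic with bounded gradient, and the standard estimates [18, Chaps. 6 and 13] control the higher derivatives.

*Step 3: the Dirichlet problem.* Let $L>0$. We first construct an admissible $\hat f$ that equals $-L$ on $\partial\Sigma$ and vanishes outside the collar. Put $\hat f=-\int_r^{r_0}q$. Here $q$ is smooth, compactly supported in $(0,r_0)$, and satisfies $0\le q\le\epsilon/r$ and $\int q=L$. Such a $q$ exists for every $\epsilon>0$ because $\int dr/r$ diverges. For small $\epsilon$,

$$d\hat t\cdot d\hat t=g^{tt}-2qg^{tr}+q^2g^{rr}<0,$$

and $\nabla\hat t$ is past-directed.

For $z\in[0,1]$ we solve, among invariant functions,

$$\mathcal M[f]=(1-z)\mathcal M[\hat f]+c,\qquad f=\hat f\ \text{ on }\partial\Sigma_R. \tag{4.12}$$

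In the flat case $c=0$. In the compact case $c$ is an unknown constant, and we add the condition $f(x_0)=0$. For $z=0$, a solution is $f=\hat f$, $c=0$.

The linearization of $\mathcal M$ has no zeroth-order term and commutes with rotations. Its Dirichlet problem is thus uniquely solvable among invariant functions. The solution with source $1$ and zero boundary values is negative at $x_0$, which takes care of the unknown $c$. By the implicit function theorem, the set of $z$ for which (4.12) is solvable is open.

To show that this set is closed, we bound the solutions for fixed $R$ and $L$. Step 1 bounds $f$, and hence $\hat t$ on the slice. In the compact case, $f-\hat f$ has an interior maximum and an interior minimum, and these give $|c|\le\max|\mathcal M[\hat f]|$.

The boundary $S$ is a fixed surface in $\{\hat t=0\}$. Along it, $\hat n^\parallel$ is parallel to $\nu$, and $K(\nu,\nu)=\operatorname{tr}K-\operatorname{div}_Sn=O(\gamma)$. Therefore

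$$|\nu(\ln\gamma)|\le C\gamma,\qquad |\nu(\hat t)|=|D\hat t|.$$

If one of the functions $\ln\gamma\pm p\hat t$ attains its maximum in the interior, Step 2 bounds $\gamma$ everywhere. Otherwise both attain their maxima at the point of $S$ where $\gamma$ is largest. Both outward derivatives are non-negative there, so $p|D\hat t|\le C\gamma$. For large $p$ this again bounds $\gamma$.

On $S$, the lapse is $-g(l,n)$ or $-g(k,n)$, with $l$ or $k$ a fixed future causal vector. So $N\ge1/(C\gamma)$ on $S$. Step 2, applied to $8\ln\gamma-\ln N+p\hat t$, now gives all the required estimates. Hence (4.12) is solvable at $z=1$.

In the compact case, $f$ has an interior maximum, so $c\le\max\mathcal M[0]$. Also $c>0$, by (4.1) with $V=n$, because $n$ points out of $M$ on $\mathcal H$. This proves property 1, for every $L$.

*Step 4: the lapse on the horizon.* Given $A>0$, consider $w=-L+Ar+A'r^2$. At $r=0$ this function is admissible, and $\mathcal M[w]$ is an affine function of $A'$ with positive slope. We can therefore choose $A'$ and then $r_1>0$, both independent of $L$, so that $w$ is admissible and $\mathcal M[w]>c$ for $r\le r_1$.

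For fixed $R$, (4.8) bounds $f$ on $r=r_1$ independently of $L$. Thus $f>w$ there when $L$ is large. The difference $w-f$ has no interior maximum, so $f\ge w$ for $r\le r_1$. It follows that $\partial_rf\ge A$ on $\partial\Sigma$, where

$$N^{-2}=-g^{tt}+2g^{tr}\partial_rf\ge2A\,g^{tr}.$$

Choose $A$ and then $L$ so large that $N\le1/R$ on $\partial\Sigma$ and $L+f(x_0)\ge R$. This defines $f_R$ and proves property 2.

*Step 5: the outer sphere.* In the flat case, let $S_R=\{t=0,|x|=R\}$, with outward unit normal $e$ in $\{t=0\}$. Write

$$n=\cosh\chi\,n_0+\sinh\chi\,e,\qquad \nu=\sinh\chi\,n_0+\cosh\chi\,e.$$

The part $k^S$ of $k$ tangent to $S_R$ is $O(R^{-\delta})$, and its derivatives are $O(R^{-1-\delta})$. From (H1) and $\operatorname{tr}K=0$,

$$\begin{aligned}
g(k,\nu)&=-\sinh\chi+O(R^{-\delta})\cosh\chi,\\
K(\nu,\nu)&=-\operatorname{div}_Sn=-\tfrac2R\big[\sinh\chi+O(R^{-\delta})\cosh\chi\big],\\
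K(v,\nu)&=v(\chi)+O(R^{-1-\delta})|v|\qquad(v\text{ tangent to }S_R).
\end{aligned}$$

Now $\beta=g(k,\nu)\nu+k^S$. The vector $b$ is obtained by removing from $k^S$ its component along $\xi$, and $\xi(\chi)=0$. Hence, for large $R$,

$$K(\beta,\nu),\ K(b,\nu)\ \ge\ \frac3{2R}\sinh^2\chi+k^S(\chi)-CR^{-1-2\delta}. \tag{4.13}$$

We claim that $N\le2$ on the whole slice. By (2.3), $\mathrm{Ric}(n,n)\ge0$, so $N$ is subharmonic by (4.10). If its maximum exceeds $2$, it is attained on $S_R$, at a point where $|\sinh\chi|\ge1$. The tangential derivatives of $N=-g(k,n)$ vanish at that point, which gives $d\chi=O(R^{-1-\delta})$. Since $g(\nabla_\nu k,n)=g(\nabla_ek,n_0)=O(R^{-1-\delta})$, inequality (4.13) yields

$$\nu(N)=-g(\nabla_\nu k,n)-K(\beta,\nu)\le-\frac3{2R}+O(R^{-1-\delta})<0.$$

This is impossible at a boundary maximum, and the claim follows.

*Step 6: convergence.* Translate the slices so that $f_R(x_0)=0$. Let $\mathcal K$ be a compact subset of $\Sigma\setminus\partial\Sigma$, contained in some $\Sigma_{R_1}$. By Step 1, $t$ is bounded above on the slices over $\Sigma_{R_1}$, and $t\ge t_*+1$ over $\mathcal K$ for some $t_*$. Both bounds are uniform in $R$. Over $\partial\Sigma$ we have $t\le-R<t_*$ for large $R$.

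Apply Step 2 with $\hat t=t$ to

$$8\ln\gamma-\ln N+p\ln(t-t_*)$$

on the part of the slice over $\Sigma_{R_1}$ where $t>t_*$. The maximum is either interior or, in the flat case, on $|x|=R_1$. On that sphere $k$ is uniformly time-like and $N\le2$, so $\gamma$ and $1/N$ are bounded. In both cases we obtain bounds for $\gamma$ and $1/N$ on $\mathcal K$ that are independent of $R$. Interior elliptic estimates and a diagonal argument prove property 3. ∎

### C. The boundary integrals

Integrating (4.4) over the slice given by Lemma 2, we find

$$\int_{\Sigma_R}\mathcal E\,d\mu=\oint_S\Big(\sum g(J[a],k^*)-K(b,\nu)\Big)d\sigma. \tag{4.14}$$

*At the horizon.* Since $a(l)=0$, the matter terms vanish by (3.2). The null normal of $S$ is $l=N(n\pm\nu)$, so $b=\pm N\nu$.

Let $\underline l$ be the other null normal, with $g(l,\underline l)=-1$. Then $n=l/(2N)+N\underline l$. We have $\operatorname{div}_Sl=0$ because $l$ is a Killing field. The function $\operatorname{div}_S\underline l$ does not depend on $R$, because the horizon sections are time translates of one another. Therefore

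$$|K(b,\nu)|=N\,\big|c_R-N\operatorname{div}_S\underline l\big|\le C/R.$$

The surface gravity plays no role in this estimate.

*At the outer sphere.* Both $d\tau-dt$ and $k^*$ are normal to the cylinder $|x|=R$. By the antisymmetry of $H$, we may replace $a$ in $g(J[a],k^*)$ by $\phi-u\xi^\flat-\Psi\,dt$. This form is $O(|\phi|)$, so by (3.1) the matter terms contribute $O(R^{-\delta})$.

For the remaining term, integration by parts on $S_R$ gives

$$\oint k^S(\chi)\,d\sigma=-\oint\chi\operatorname{div}_Sk^S\,d\sigma\ge-\oint\Big(\frac{\sinh^2\chi}{R}+CR^{-1-2\delta}\Big)d\sigma.$$

Together with (4.13), this shows that $-\oint K(b,\nu)\,d\sigma\le CR^{1-2\delta}$.

Since $\delta>\frac12$, the right-hand side of (4.14) is bounded above by a quantity that tends to zero. As $\mathcal E\ge0$, the limit slice of Lemma 2 has $\mathcal E=0$. On that slice, off the axis,

$$P=0,\qquad\Theta=0,\qquad B=0,\qquad\varepsilon=0,\qquad a=0. \tag{4.15}$$

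The conditions on $B$ and $\varepsilon$ hold for all fields, including the Maxwell ones.

### D. Vanishing of the Proca fields

We now use the idea of [9]. Let $\tau$ be the time function of the limit slice. By (4.15), each Proca field has the form

$$\phi=\Psi\,d\tau+W,\qquad W=u\,\xi^\flat.$$

Take $\alpha=2W-\phi=W-\Psi\,d\tau$ in (2.5). The first expression shows that $\alpha$ is smooth up to $\mathcal H$. We obtain

$$\operatorname{div}J[\alpha]=\langle dW,dW\rangle+m^2Xu^2+\frac{|D\Psi|^2+m^2\Psi^2}{N^2}.$$

Since $\operatorname{div}W=0$, commuting derivatives gives Yano's formula [19],

$$\langle dW,dW\rangle=\tfrac12(\mathcal L_Wg)_{\mu\nu}(\mathcal L_Wg)^{\mu\nu}+2\,\mathrm{Ric}(W,W)-2\operatorname{div}(\nabla_WW).$$

Here $\mathcal L_Wg=du\otimes\xi^\flat+\xi^\flat\otimes du$ and $\nabla_WW=-\frac12u^2\nabla X$. By (4.15), $n(\psi)=-\varepsilon=0$ and $n(X)=2P(\xi,\xi)=0$. Thus $n(u)=0$, and

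$$\operatorname{div}\big(J[\alpha]-u^2\nabla X\big)=X|Du|^2+\big(m^2X+2\,\mathrm{Ric}(\xi,\xi)\big)u^2+\frac{|D\Psi|^2+m^2\Psi^2}{N^2}. \tag{4.16}$$

The Einstein equations give

$$\mathrm{Ric}(\xi,\xi)=\lambda X+\sum\Big[\tfrac12\big(|D\psi|^2+X|E|^2-X|B|^2-\varepsilon^2\big)+m^2\psi^2\Big].$$

The two negative terms vanish by (4.15). Every term on the right of (4.16) is therefore non-negative.

The vector field on the left of (4.16) is invariant and smooth on $M$, so we may apply (4.1) on the original slice $t=0$. On $\mathcal H$ we have $\alpha(l)=2u\,g(\xi,l)-\phi(l)=0$ and $l(X)=0$. By (3.2) there is no flux through the horizon.

On $S_R$ we have $|J[\alpha]|=O(R^{-2-\delta})$ and $|u^2dX|\le C|\phi|^2/\varrho$, where $\varrho$ is the coordinate distance from the axis. Since $\oint d\sigma/\varrho=O(R)$, this flux tends to zero.

Hence the right-hand side of (4.16) vanishes. As $m^2>0$, we conclude that $\Psi=0$ and $W=0$, that is, $\phi=0$. This proves the theorem. ∎

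## V. Discussion

Let $m^2>0$ and $\tilde\kappa>0$ in (2.2). By the theorem and (2.1), every triplet solution satisfying (H1)–(H4) has vanishing torsion and nonmetricity. Its connection is the Levi-Civita one, and its metric solves the Einstein or Einstein–Maxwell equations.

Under the standard global hypothesis of $I^+$-regularity, a stationary, axisymmetric, asymptotically flat electrovacuum exterior with connected horizon is a Kerr–Newman exterior, whether or not the horizon is degenerate [1, Sec. 3; 17, 20]. Hence **the only such black holes of the massive triplet sector are the Kerr ones in vacuum and the Kerr–Newman ones in electrovacuum.** With several horizons, the problem reduces to the electrovacuum one studied in [21]. With $\lambda>0$, it reduces to the Einstein–Maxwell problem with a cosmological constant.

The non-rotating case uses no axial symmetry. For these signs of the couplings it contains the Schwarzschild uniqueness theorem of [5], without assuming that the field is purely electric or purely magnetic. It also excludes Proca hair when the metric is non-rotating but not known to be static. Taking $\mathcal H$ empty excludes stationary solitons, even those with an ergoregion.

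The invariance of the fields cannot be dropped when two or more Proca fields are present. The hairy black holes found numerically in [8] have a stationary metric and a time-periodic complex field.

We have not treated $\lambda<0$, $m^2<0$ or $\tilde\kappa<0$. For rotating horizons we have assumed axisymmetry. Whenever a rigidity theorem, such as those of [11], supplies a rotational symmetry shared by the fields, the present theorem removes the Proca hair with no further assumption of circularity.
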